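\documentclass{amsart}
\usepackage{amssymb,amsmath,tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\sf x}}
\newcommand{\Y}{{\sf y}}
\newcommand{\E}{{\sf e}}
\newcommand{\I}{\mathbf I}
\newcommand{\CC}{{\sc cc}~}
\newcommand{\dCC}{d_{\sf cc}}
\newcommand{\Vreg}{V_{\sf reg}}
\newcommand{\Vuns}{V_{\sf uns}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{Thm}{Theorem}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem*{struc-thm}{Structure Theorem}
\newtheorem*{instab-thm}{Instability Theorem}
\theoremstyle{definition}
\newtheorem{example}[Thm]{Example}

\begin{document}

\title[Geodesic stability in the Heisenberg group]{A short proof of the instability theorem for the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duchin and Mooney showed that in any word metric on the integer Heisenberg group, the elements whose geodesic spellings stay sublinearly close to one another have a rational density strictly between $0$ and $1$. We give a short, self-contained proof of this theorem and of the description of the limit metric that accompanies it. It does not quote the theorems of Busemann, Pansu or Krat, or the maximum principle.

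The proof also yields a finite formula for the density. For example, we recover the value $19/31$ for the standard generators and obtain $73/103$ for the hexagonal ones.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the integer Heisenberg group $H(\Z)$ with the word metric of a finite symmetric generating set $S$. At large scales this metric resembles a polygonal Carnot--Carath\'eodory ({\sc cc}) metric on the real group $H(\R)$. Duchin and Mooney \cite{DM} described the limit metric and used it to measure how often the geodesic spellings of an element fellow travel. We give simpler proofs of both results.

In Section~\ref{dido-sec}, one convexity argument shows that every \CC geodesic projects either to a geodesic of a normed plane or to a path running around a polygon of fixed shape. Section~\ref{structure-sec} deduces the first theorem, whose full statement is Theorem~\ref{structure}.

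\begin{struc-thm}
The geodesics of the limit metric can be listed explicitly. They have at most $|S|$ unstable types and at most $|S|^2-2|S|$ nondegenerate regular types. The unit sphere consists of vertical walls together with finitely many quadratic graphs over quadrilaterals.
\end{struc-thm}

In the same section we compute the volume $V$ of the unit ball and the volume $\Vreg$ of its regular part. In suitable coordinates the relevant Jacobian is piecewise constant apart from a scale factor, so both volumes are explicit finite sums.

Section~\ref{word-sec} turns to the discrete group. For $g\ne 1$, let $\I(g)$ be $2/|g|$ times the largest Hausdorff distance between two geodesics from $1$ to $g$ in the Cayley graph, and put $\I(1)=0$. Call $g$ \emph{$\epsilon$-stable} if $\I(g)\le\epsilon$. The main result is Theorem~\ref{instab}, which we summarize as follows.

\begin{instab-thm}
As $\epsilon\to0$, the asymptotic density of the $\epsilon$-stable elements of $H(\Z)$ tends to $\Vreg/V$. This ratio is rational, lies strictly between $0$ and $1$, and varies with $S$. For the standard generators it is $19/31$.
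\end{instab-thm}

Densities are taken along the balls $B_n$ of the word metric. The existence of the density for a fixed $\epsilon$ is not addressed in \cite{DM} or here; we prove the statement for both the upper and the lower density.

\subsection{The Heisenberg group and its limit metrics}

Write $p\wedge q$ for the determinant of $p,q\in\R^2$. In exponential coordinates, $H(\R)=\R^2\times\R$ with
$$(p,z)(p',z')=\bigl(p+p',\ z+z'+\tfrac12\,p\wedge p'\bigr).$$
The lattice $H(\Z)$ consists of the $(x,y,z)$ with $x,\,y,\,z+\frac12xy\in\Z$, and its standard generators are $\E_1=(1,0,0)$, $\E_2=(0,1,0)$ and their inverses. We use the projection $\pi(p,z)=p$ and the dilations $\delta_t(p,z)=(tp,t^2z)$.

Let $Q\subset\R^2$ be a convex polygon, symmetric about $0$, with vertices $v_1,\dots,v_{2N}$ in counterclockwise order and indices extended periodically. It is the unit ball of a norm $\|\cdot\|$, in which all planar lengths are measured. When $S$ is given, $Q$ is the convex hull of $\pi(S)$, so that $2N\le|S|$.

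A \emph{path} is a Lipschitz map $\gamma:[0,T]\to\R^2$ with $\gamma(0)=0$. Its \emph{lift} is the curve
$$t\mapsto\Bigl(\gamma(t),\ \tfrac12\int_0^t\gamma\wedge\gamma'\Bigr)$$
in $H(\R)$. We say that $\gamma$ \emph{reaches} the endpoint $(p,z)$ of its lift, and we call $z$ its \emph{area}. Concatenating paths multiplies the points reached. The \emph{reverse} path $t\mapsto\gamma(T)-\gamma(T-t)$ has the same length and reaches $(p,-z)$.

Let $\dCC(\X)$ be the least length of a path reaching $\X$, and call a unit-speed path attaining it a \emph{geodesic}. The \CC distance from $\X$ to $\Y$ is $\dCC(\X^{-1}\Y)$. We assume only the basic facts about it (see \cite{breuillard,capogna}): it is a proper geodesic metric inducing the usual topology, it is scaled by $t$ under $\delta_t$, and its geodesic segments from the origin are the lifts of the geodesics just defined. The ball of radius $t$ has Lebesgue measure $Vt^4$, so spheres are null sets.

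\subsection{Relationship to earlier work}

The \CC geodesics were first found by Berestovskii \cite{berestovskii}, using the Pontryagin maximum principle. Noskov \cite{noskov} derived them from the isoperimetric problem in normed planes, and Duchin and Mooney start from Busemann's solution of that problem \cite{busemann}. Our Lemma~\ref{dido} uses the conserved quantity of the control-theoretic approach, but obtains the multiplier from a supporting plane of a concave function. Completing an arc to a loop, as we do in Proposition~\ref{geodesics}, is a classical device that also appears in \cite{DM}.

Breuillard \cite{breuillard} computed the limit ball for the standard generators and sketched the rationality of $V$, which is proved in \cite{DM} by integrating quadratics over the quadrilaterals. We change variables instead, so that the quadrilaterals play no part in the Instability Theorem. The Jacobian of the exponential map for a general norm is computed in \cite[Proposition 3.11]{BMRT}.

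To pass to words, Duchin and Mooney use the theorems of Pansu \cite{pansu} and Krat \cite{krat}, the locus where \CC geodesics are not unique, a continuity lemma, and a tracking lemma that is uniform away from part of that locus. We keep their use of Arzel\`a--Ascoli, but apply it at one point at a time and then integrate, which makes uniformity unnecessary. The case of Pansu's theorem that we need follows by rounding exponents; compare the sharper estimates in \cite{stoll,DS}.

One must also show that elements outside the regular part are unstable \emph{in the word metric}. Tracking does not produce geodesic spellings, and the arXiv version of \cite{DM} gives no argument for this step. Duchin and Shapiro \cite{DS} later analyzed spellings of these elements by means of patterns and rearrangements. Here the step comes down to a choice of coset representatives (Lemma~\ref{cosets}). That lemma extends Walsh's observation \cite{walsh} that the generators over a side of $Q$ spell only geodesics and generate a subgroup of finite index. We do not revisit the lattice point counts in the last two sections of \cite{DM}.

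\section{The Dido problem in a polygonal norm}\label{dido-sec}

Put $D_i=v_i\wedge v_{i+1}>0$ and $w_i=(v_i-v_{i+1})/D_i$. The linear functional $w_i\wedge(\cdot)$ is at most $1$ on $Q$, with equality exactly on the side $[v_i,v_{i+1}]$. We borrow the terms \emph{beeline} and \emph{trace path} from \cite{DM}, allowing any length.

\subsection{Beelines}

A \emph{beeline} is a unit-speed path whose length is the norm of its endpoint. Every beeline is a geodesic. Integrating $w_i\wedge\gamma'$ shows that a unit-speed path to $\alpha v_i+\beta v_{i+1}$, with $\alpha,\beta\ge0$, is a beeline if and only if its velocity lies almost everywhere in $[v_i,v_{i+1}]$. Its coordinates $x,y$ in the basis $v_i,v_{i+1}$ are then nondecreasing, and its area is $D_i(\frac12\alpha\beta-\int y\,dx)$. So it reaches a point of the closed set
$$U_i=\Bigl\{\bigl(\alpha v_i+\beta v_{i+1},\ (\tfrac12-\theta)D_i\alpha\beta\bigr)\ :\ \alpha,\beta\ge0,\ \ 0\le\theta\le1\Bigr\}.$$
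Conversely, the point with parameters $\alpha,\beta,\theta$ is reached by each of the two beelines with successive steps
\begin{equation}\label{two}
\theta\beta v_{i+1},\ \ \alpha v_i,\ \ (1-\theta)\beta v_{i+1}
\qquad\text{and}\qquad
(1-\theta)\alpha v_i,\ \ \beta v_{i+1},\ \ \theta\alpha v_i
\end{equation}
(see Figure~\ref{fig}). We call $U=\bigcup U_i$ the \emph{unstable part} of $H(\R)$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.65]
\fill[gray!25] (0,0) rectangle (4.5,1);
\draw[gray,dashed] (0,0) rectangle (4.5,3);
\draw[very thick] (0,0)--(0,1)--(4.5,1)--(4.5,3);
\begin{scope}[xshift=7cm]
\fill[gray!25] (3,0) rectangle (4.5,3);
\draw[gray,dashed] (0,0) rectangle (4.5,3);
\draw[very thick] (0,0)--(3,0)--(3,3)--(4.5,3);
\end{scope}
\end{tikzpicture}
\caption{The beelines \eqref{two} for $\theta=1/3$, in the basis $v_i,v_{i+1}$. The shaded areas agree, so both reach the same point.\label{fig}}
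\end{figure}

\subsection{Arcs of the isoperimetrix}

The \emph{isoperimetrix} $I$ is the unit circle of the norm $h(p)=\max_{v\in Q}p\wedge v$. It is the polygon with vertices $w_i$, and its side $[w_{i-1},w_i]$ lies on the line $p\wedge v_i=1$. Let $\iota:\R\to I$ run counterclockwise at unit speed, with period $P$, passing $w_i$ at time $\tau_i$, where $\tau_0=0$ and $\tau_{i+2N}=\tau_i+P$. On $(\tau_{i-1},\tau_i)$ we have $\iota'=v_i$ and $\iota\wedge\iota'=1$. In particular $\tau_i-\tau_{i-1}=w_{i-1}\wedge w_i$.

For $r>0$ and $s<t$, the \emph{arc} $(r,s,t)$ is the curve $r(\iota-\iota(s))$ on $[s,t]$, reparametrized by arclength. It has length $r(t-s)$ and reaches
$$\Phi(r,s,t)=\bigl(r(\iota(t)-\iota(s)),\ \tfrac12r^2G(s,t)\bigr),\qquad G(s,t)=t-s-\iota(s)\wedge\iota(t).$$
A \emph{trace path} is an arc making at most one turn, that is, with $t-s\le P$.

Let $\Omega$ be the convex set of $1$-Lipschitz paths defined on $[0,1]$. For $p\in Q$, let $A(p)$ be the largest area of a path in $\Omega$ ending at $p$. This is the height of the \CC unit ball over $p$.

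\begin{lemma}[Geodesics follow the isoperimetrix]\label{dido}
If a geodesic $\gamma$ of length one reaches $(p,z)$, with $\|p\|<1$ and $z\ge0$, then $z=A(p)$ and $\gamma$ is an arc.
\end{lemma}

\begin{proof}
Let $\eta\in\Omega$ end at $p$. If its area exceeded $z$, then one of the paths $\lambda\eta(t)+(1-\lambda)tp$ with $0\le\lambda<1$ would have area $z$ and length less than one. Hence $z=A(p)$. Differentiating the area of $\gamma+\lambda(\eta-\gamma)$ at $\lambda=0$ and integrating by parts now gives $\int\gamma\wedge\eta'\le\int\gamma\wedge\gamma'$. In other words, $\gamma$ attains the value at $p$ of the function
$$f(q)=\sup\Bigl\{\int\gamma\wedge\eta'\ :\ \eta\in\Omega,\ \eta(1)=q\Bigr\}.$$
This function is finite and concave on $Q$, and $p$ is an interior point. So there is $c\in\R^2$ with $f(q)\le f(p)+c\wedge(q-p)$ for all $q\in Q$. Thus $\eta=\gamma$ maximizes $\int(\gamma-c)\wedge\eta'$ over all of $\Omega$, with no condition on the endpoint. As $\eta'$ may be any measurable map to $Q$, it follows that
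$$(\gamma-c)\wedge\gamma'=h(\gamma-c)\quad\text{almost everywhere.}$$

For almost every $t$, the nonnegative function
$$u\mapsto h(\gamma(u)-c)-(\gamma(u)-c)\wedge\gamma'(t)$$
therefore vanishes at $u=t$ and is differentiable there. Its derivative must be zero, so the derivative of $h(\gamma-c)$ at $t$ is $\gamma'(t)\wedge\gamma'(t)=0$. Hence the Lipschitz function $h(\gamma-c)$ is a constant $r$, which is positive because $\gamma$ is not constant. So $\gamma$ runs along $c+rI$, and it does so counterclockwise because $(\gamma-c)\wedge\gamma'>0$.
\end{proof}

\section{Geodesics, spheres and volume in the limit metric}\label{structure-sec}

\subsection{Classification and uniqueness of geodesics}

A trace path has \emph{type} $(i,j)$ if $(s,t)$ lies in the rectangle $T_{ij}=[\tau_{i-1},\tau_i]\times[\tau_{j-1},\tau_j]$. We may take $1\le i\le2N$ and $i\le j\le i+2N$. If $j\le i+1$, the path is a beeline. If $j=i+2N$, it starts and stops on the same side, so it ends on the line $\R v_i$; as in \cite{DM}, these types are \emph{degenerate} and are not counted. The other $4N^2-4N$ types are \emph{regular}.

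\begin{prop}[The geodesics]\label{geodesics}
The geodesics are exactly the beelines, the trace paths and their reverses. If $(i,j)$ is regular and $(s,t)$ is interior to $T_{ij}$, then the arc $(r,s,t)$ is the only geodesic reaching $\Phi(r,s,t)$.
\end{prop}

\begin{proof}
By Lemma~\ref{dido}, scaling and reversal, every geodesic is a beeline, an arc or a reversed arc. A geodesic reaching $(0,z)$ with $z>0$ is a closed arc. A closed arc with $k$ turns and area $z=\frac12r^2kP$ has length $\sqrt{2kPz}$, which is least for $k=1$. So the geodesics reaching $(0,z)$ are precisely the single turns $(r,s,s+P)$ with $r=\sqrt{2z/P}$ and $s$ arbitrary. Every trace path is an initial segment of a single turn, and hence is a geodesic.

If an arc makes more than one turn, replace its first turn by the negative of that loop. This changes neither the length nor the point reached. The new path leaves the origin twice, in opposite directions, so it is not a beeline, an arc or a reversed arc. Hence neither path is a geodesic.

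For uniqueness, extend the arc $(r,s,t)$ to the single turn $(r,s,s+P)$, and substitute for the original arc any geodesic reaching the same point. The resulting loop is still a geodesic, so it is a single turn around a translate of $rI$. The two loops share the corner where the direction changes from $v_j$ to $v_{j+1}$, since $t<\tau_j<s+P$. The position of this corner determines the translate, so the loops coincide.
\end{proof}

An arc as in the uniqueness statement determines its parameters: its second segment is a full side and gives $r$, its first segment then gives $s$, and its length gives $t$. Thus \emph{$\Phi$ is injective on the union of the open boxes $(0,\infty)\times T_{ij}^\circ$ of regular type}. These arcs have positive area and are not beelines, so the image lies in $\{z>0\}\setminus U$. Let the \emph{regular part} $R$ be this image together with its reflection in the plane $z=0$.

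The set $R\cup U$ has full measure. Indeed, a point outside it either projects to one of the lines $\R v_i$, or is, up to reflection, of the form $\Phi(r,s,t)$ with $s$ or $t$ among the $\tau_k$. The latter points form a null set because $\Phi$ is locally Lipschitz.

\subsection{The unit sphere}

The next theorem is not needed in the rest of the paper.

\begin{Thm}[Structure Theorem]\label{structure}
The \CC geodesics from the origin are the lifts of the beelines, which have one type for each of the $2N$ sides of $Q$, and of the trace paths and their reverses, which have $4N^2-4N$ regular types. The unit sphere is
$$\{(p,\pm A(p)):p\in Q^\circ\}\ \cup\ \{(p,z):p\in\partial Q,\ |z|\le A(p)\}.$$
The endpoints of the trace paths of length one and regular type $(i,j)$ form a convex quadrilateral $Q_{ij}$. These quadrilaterals cover $Q$ and have disjoint interiors. The function $A$ is continuous, and is a quadratic polynomial on each $Q_{ij}$.
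\end{Thm}

\begin{proof}
The first assertion is Proposition~\ref{geodesics}. Over $Q^\circ$, the points $(p,\pm A(p))$ lie on the boundary of the unit ball, hence on the sphere, and Lemma~\ref{dido} shows that there are no others. Over $\partial Q$ every path in $\Omega$ is a beeline, so the description of $U_i$ applies. Every trace path of length one ending at $p$ has area $A(p)$: this is Lemma~\ref{dido} if $p\in Q^\circ$, and the case $\theta=0$ of \eqref{two} otherwise. So the endpoint and length of a trace path determine the point it reaches.

On $T_{ij}$ the vectors $\iota(s)$ and $\iota(t)$ are affine in $s$ and $t$. Hence endpoint and length are given by a linear map $\R^3\to\R^3$ in the variables $(r,rs,rt)$, and area by a quadratic form in the same variables. For regular $(i,j)$, the injectivity of $\Phi$ makes this linear map injective on an open set, and so invertible. Therefore $Q_{ij}$ is a cross-section of a four-sided convex cone. On it $r,rs,rt$ are affine functions of $p$, so $A$ is quadratic. The injectivity of $\Phi$ also shows that the $Q_{ij}$ have disjoint interiors.

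If $p\in Q^\circ$ lies on no line $\R v_i$, a geodesic reaching $(p,A(p))$ is a trace path of regular type. So the closed set $\bigcup Q_{ij}$ is dense in $Q$ and equals it. Continuity of $A$ follows.
\end{proof}

\subsection{A formula for the volume}

Let $\Vuns$ and $\Vreg$ be the volumes of the parts of the unit ball lying in $U$ and in $R$, so that $V=\Vuns+\Vreg$. Write $G_{i,j}=G(\tau_i,\tau_j)=\tau_j-\tau_i-w_i\wedge w_j$, and for each regular type set
\begin{align*}
J_{ij}&=\frac{|G_{i,j}\,G_{i-1,j-1}-G_{i-1,j}\,G_{i,j-1}|}{(\tau_i-\tau_{i-1})(\tau_j-\tau_{j-1})},\\
K_{ij}&=\frac1{(\tau_{j-1}-\tau_i)^2}-\frac1{(\tau_j-\tau_i)^2}-\frac1{(\tau_{j-1}-\tau_{i-1})^2}+\frac1{(\tau_j-\tau_{i-1})^2}.
\end{align*}

\begin{prop}[Volume formula]\label{volume}
We have
$$\Vuns=\frac1{24}\sum_{i=1}^{2N}D_i^2\qquad\text{and}\qquad \Vreg=\frac1{12}\sum_{(i,j)\ \mathrm{regular}}J_{ij}K_{ij}.$$
Both are positive, and both are rational if the vertices of $Q$ are.
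\end{prop}

\begin{proof}
On $U_i$ we have $\dCC=\alpha+\beta$, so $U_i$ contributes $\iint_{\alpha+\beta\le1}D_i^2\alpha\beta\,d\alpha\,d\beta=D_i^2/24$.

Put $q=\iota(t)-\iota(s)$. Since $\iota\wedge\iota'=1$, inside $T_{ij}$ we have $\partial_sG=q\wedge\iota'(s)$, $\partial_tG=q\wedge\iota'(t)$ and $\partial_s\partial_tG=-\iota'(s)\wedge\iota'(t)$. Expanding along the last row, the Jacobian of $\Phi$ is
$$\det\begin{pmatrix}q&-r\iota'(s)&r\iota'(t)\\ rG&\frac12r^2\partial_sG&\frac12r^2\partial_tG\end{pmatrix}
=r^3\bigl(G\,\partial_s\partial_tG-\partial_sG\,\partial_tG\bigr).$$
On $T_{ij}$ the function $G$ has the form $c_0+c_1s+c_2t+c_3st$. The last factor is therefore the constant $c_0c_3-c_1c_2$, and evaluating $G$ at the corners shows that its absolute value is $J_{ij}$. The unit ball corresponds to $r(t-s)\le1$. As $\Phi$ is injective, the type $(i,j)$ and its reflection contribute
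$$2\iint_{T_{ij}}\int_0^{1/(t-s)}J_{ij}\,r^3\,dr\,ds\,dt=\frac{J_{ij}}2\iint_{T_{ij}}\frac{ds\,dt}{(t-s)^4}=\frac{J_{ij}K_{ij}}{12}.$$
We have $\Vreg>0$ because the closed set $U$ omits every $(0,z)$ with $z\neq0$. Finally, if the $v_i$ are rational then so are the $D_i$, $w_i$ and $\tau_i$.
\end{proof}

\begin{example}[The square and the hexagon]\label{examples}
In both cases $D_i=1$ for all $i$, and the terms of the sum depend only on $k=j-i$.

For the standard generators, $\tau_i=2i$ and $G_{i,i+k}=0,4,8,8$ for $k=1,\dots,4$. So $\Vuns=\frac16$ and
$$\Vreg=\tfrac4{12}\bigl(4\cdot\tfrac{11}{72}+8\cdot\tfrac{13}{576}\bigr)=\tfrac{19}{72},$$
giving $\Vreg/V=19/31$.

For $S=\{\E_1,\E_2,\E_1\E_2\}^{\pm1}$, we have $w_i=v_{i-1}$, $\tau_i=i$ and $G_{i,i+k}=0,1,3,5,6,6$ for $k=1,\dots,6$. So $\Vuns=\frac14$ and
$$\Vreg=\tfrac6{12}\bigl(1\cdot\tfrac{11}{18}+4\cdot\tfrac{13}{144}+7\cdot\tfrac{47}{1800}+6\cdot\tfrac{37}{3600}\bigr)=\tfrac{73}{120},$$
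giving $\Vreg/V=73/103$.
\end{example}

\section{Stability in the word metric}\label{word-sec}

Fix $S$, and choose $a_i\in S$ with $\pi(a_i)=v_i$. Implied constants depend only on $S$. We identify a word geodesic with its sequence of vertices; including the edges would change Hausdorff distances by at most $1$.

\subsection{Regular elements}

The \emph{shadow} of a spelling $s_1\cdots s_n$ is the $1$-Lipschitz path with velocity $\pi(s_k)$ on $[k-1,k]$. By the group law, its lift at time $k$ differs from $s_1\cdots s_k$ by a central element, whose height is the sum of the heights of these $k$ letters. The two points are therefore at \CC distance $O(\sqrt k)$.

\begin{lemma}[Pansu's theorem for $H(\Z)$]\label{pansu}
For $g\in H(\Z)$ with $\dCC(g)=d$, we have $|g|=d+O(1+\sqrt d)$.
\end{lemma}

\begin{proof}
The shadow of a geodesic spelling gives $d\le|g|+O(\sqrt{|g|})$. In the other direction, Proposition~\ref{geodesics} and \eqref{two} express $g$ as a product of at most $2N+1$ factors $(t_kv_{i_k},0)$ with $t_k\ge0$ and $\sum t_k=d$. Replace each factor by $a_{i_k}^{\lfloor t_k\rfloor}$. The new product $g'$ satisfies $|g'|\le d$, and by the group law $g'^{-1}g$ has bounded projection and height $O(1+d)$. Such an element has word length $O(1+\sqrt d)$, because $[\E_1^k,\E_2^k][\E_1^l,\E_2]=(0,0,k^2+l)$.
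\end{proof}

Say that a sequence $g_n\in H(\Z)$ \emph{approaches} $\X\in H(\R)$ if $\delta_{1/n}g_n\to\X$. In that case $|g_n|/n\to\dCC(\X)$ by the lemma.

\begin{lemma}[Stability in the regular part]\label{stable}
If $g_n$ approaches $\X\in R$, then $\I(g_n)\to0$.
\end{lemma}

\begin{proof}
Choose a geodesic spelling of each $g_n$, lift its shadow, and rescale space by $\delta_{1/n}$ and time by $1/n$. This gives $1$-Lipschitz curves in $H(\R)$ starting at the origin, whose durations tend to $\dCC(\X)$ and whose endpoints tend to $\X$. Extend them to be constant after their final times. Any subsequential limit is a \CC geodesic to $\X$, and there is only one. By Arzel\`a--Ascoli, the curves converge to it uniformly.

So for any two choices of spellings, the prefixes of length $k$ are at \CC distance $o(n)$, uniformly in $k$. By Lemma~\ref{pansu} their word distance is also $o(n)$.
\end{proof}

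\subsection{Unstable elements}

Fix $i$, write $a=a_i$ and $b=a_{i+1}$, and let $\Gamma=\langle a,b\rangle$. We have $ba=ab\zeta$, where $\zeta=(0,0,-D_i)$ is central, so the elements of $\Gamma$ have the form $a^kb^l\zeta^m$. The subgroup $\Gamma$ has finite index in $H(\Z)$, since it contains $\zeta$ and $\pi(\Gamma)$ has finite index in $\Z^2$. A \emph{positive word} is a word in $a$ and $b$ that does not use their inverses.

\begin{lemma}[Coset representatives]\label{cosets}
Every left coset of $\Gamma$ has a representative $c$ such that a geodesic spelling of $c$, followed by any positive word, is geodesic.
\end{lemma}

\begin{proof}
The homomorphism $\ell(g)=w_i\wedge\pi(g)$ takes values in $\frac1{D_i}\Z$. It is at most $1$ on $S$ and equals $1$ at $a$ and $b$. So $|g|-\ell(g)$ is a nonnegative element of $\frac1{D_i}\Z$, and we may choose $c$ to minimize it on the coset. For a positive word $u$ with $n$ letters, minimality gives $|cu|\ge|c|+\ell(u)=|c|+n$.
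\end{proof}

\begin{lemma}[Instability in the unstable part]\label{unstable}
If $g_n$ approaches a point of $U_i$ with $\alpha,\beta>0$ and $0<\theta<1$, then $\liminf\I(g_n)>0$.
\end{lemma}

\begin{proof}
Write $g_n=c\,a^kb^l\zeta^m$, where $c,k,l,m$ depend on $n$ and $c$ is one of the finitely many representatives just chosen. Since
$$a^kb^l\zeta^m=\bigl(kv_i+lv_{i+1},\ D_i(\tfrac12kl-m)+O(|k|+|l|)\bigr),$$
we have $k/n\to\alpha$, $l/n\to\beta$ and $m/n^2\to\theta\alpha\beta$. In particular $k,l>0$ and $0<m<kl$ for large $n$. Divide with remainder, $m=qk+\rho=q'l+\rho'$, and form the positive words
$$b^{q}\,a^{k-\rho}\,b\,a^{\rho}\,b^{\,l-q-1}\qquad\text{and}\qquad a^{k-q'-1}\,b^{\rho'}a\,b^{\,l-\rho'}a^{q'}.$$
Each has $k$ letters $a$, $l$ letters $b$, and $m$ pairs in which a $b$ precedes an $a$. So each spells $a^kb^l\zeta^m$, and Lemma~\ref{cosets} turns them into two geodesic spellings of $g_n$. Scaled by $1/n$, their shadows converge to the two beelines \eqref{two}, which have different images. Since $\|\pi(g)\|\le|g|$ for all $g$, the Hausdorff distance between the two spellings is eventually at least a fixed positive multiple of $n$.
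\end{proof}

\subsection{The density of stable elements}

For comparison we include, as in \cite{DM}, the free abelian and hyperbolic cases.

\begin{Thm}[Instability Theorem]\label{instab}
For any finite symmetric generating set, the upper and lower densities of the $\epsilon$-stable elements have a common limit as $\epsilon\to0$, equal to
$$\begin{cases}
0&\text{in }\Z^d,\ d\ge2,\\
\Vreg/V&\text{in }H(\Z),\\
1&\text{in an infinite hyperbolic group.}
\end{cases}$$
The number $\Vreg/V$ is rational and lies strictly between $0$ and $1$. It is $19/31$ for the standard generators and $73/103$ for the hexagonal ones.
\end{Thm}

\begin{proof}
The Euclidean cubes $g+[0,1)^3$, for $g\in H(\Z)$, tile $\R^3$. Let $g_n(\X)$ be the element whose cube contains $\delta_n\X$. Then $g_n(\X)$ approaches $\X$, and the map $g_n$ takes each value on a set of volume $n^{-4}$. So the number of $\epsilon$-stable elements of $B_n$ is $n^4\vol(E_n)$, where
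$$E_n=\bigl\{\X\ :\ |g_n(\X)|\le n,\ \ \I(g_n(\X))\le\epsilon\bigr\}.$$
By Lemma~\ref{pansu}, the first condition confines $\X$ to a fixed bounded set, and for each $\X$ off the unit sphere it is eventually equivalent to $\dCC(\X)<1$. Dominated convergence, applied to this condition alone, gives $|B_n|/n^4\to V$.

Put $\kappa(\X)=\liminf\I(g_n(\X))$. Lemma~\ref{stable} and Fatou's lemma, used in both directions, give
$$\Vreg\le\liminf\vol(E_n)\le\limsup\vol(E_n)\le\Vreg+\vol(F_\epsilon),$$
where $F_\epsilon=\{\X\in U:\dCC(\X)<1,\ \kappa(\X)\le\epsilon\}$. By Lemma~\ref{unstable}, $\kappa>0$ almost everywhere on $U$, so $\vol(F_\epsilon)\to0$ as $\epsilon\to0$. This proves that the limit in $H(\Z)$ is $\Vreg/V$. The assertions about its value are Proposition~\ref{volume} and Example~\ref{examples}.

In $\Z^d$, take a geodesic spelling of an $\epsilon$-stable element $g$. Let $s$ be a most frequent letter, and let another letter $s'$ occur $k$ times. The spelling can be reordered to begin with $k$ copies of $s$, or with $k$ copies of $s'$. The $k$th vertices of two geodesics from the identity are within twice their Hausdorff distance, so $|k(s-s')|\le\epsilon|g|$ and $k=O(\epsilon|g|)$. Thus $g$ lies within $O(\epsilon|g|)$ of one of the finitely many lines $\R s$, and such elements have upper density $O(\epsilon^{d-1})$.

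In a hyperbolic group, geodesics with common endpoints are at uniformly bounded Hausdorff distance, so all but finitely many elements are $\epsilon$-stable.
\end{proof}

\end{document}
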